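\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremcone}{Theorem C1}
\newtheorem*{theoremctwo}{Theorem C2}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\fs}{\mathrm{FS}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

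\begin{document}

\title[Hindman's Theorem with boundedly many summands]{Strong failures of Hindman's Theorem\\ with boundedly many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Abelian group has a colouring with infinitely many colours, all of which occur among the finite sums of any uncountable set. We prove in $\zfc$ that, below $\aleph_\omega$, the number of summands can be fixed in advance:

{\bf Theorem 1.} Every Abelian group $G$ of cardinality $\aleph_n$ has a colouring $c:G\rightarrow\mathbb Q$ that takes every value on the sums of exactly $44(n+1)$ distinct elements of any uncountable set. This answers a question of Feldman and Rinot. Under $\gch$, more than $n$ summands are necessary, and no fixed number will do for a group of cardinality $\aleph_\omega$.

{\bf Theorem 2.} In a group as above, any number of colours that can be attained in this way with sums of unrestricted length can be attained with sums of length $44(n+1)$.

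{\bf Theorem 3.} For two colours, some fixed number of summands suffices in an uncountable Abelian group $G$ if and only if $|G|<\beth_\omega$.
\end{abstract}
\maketitle

\section{Introduction}

Colour an infinite commutative cancellative semigroup $G$ with finitely many colours. Hindman's Theorem (\cite{hindman}, \cite[Corollary~5.9]{hs}) provides an infinite $X\s G$ for which the set
\[
\fs(X):=\bigcup_{N\ge1}\fs_N(X),\qquad\text{where }\fs_N(X):=\{x_1+\cdots+x_N\mid x_1,\ldots,x_N\in X\text{ are distinct}\},
\]
receives a single colour. One cannot ask for $X$ to be uncountable. Fern\'andez-Bret\'on \cite{fb} found a counterexample with two colours in every uncountable $G$. Fern\'andez-Bret\'on and Rinot \cite{fr} then coloured $G$ with infinitely many colours, all of which appear on $\fs(X)$ whenever $X$ is uncountable. Their argument encodes the desired colour in the number of summands, so it needs arbitrarily long sums. This paper is about what can be done when the number of summands is prescribed.

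We use the square-bracket notation. The relation $\kappa\nrightarrow[\lambda]^e_\theta$ means that some map $[\kappa]^e\rightarrow\theta$ takes all values on $[A]^e$ for every $A\in[\kappa]^\lambda$, and $\kappa\nrightarrow[\lambda]^{<\omega}_\theta$ is the same statement for the collection of all finite subsets. Its additive counterparts come from \cite{fr}.

\begin{defn} Let $G$ be a commutative semigroup. A colouring $c:G\rightarrow\theta$ witnesses:
\begin{enumerate}
\item $G\nrightarrow[\lambda]^{\fs}_\theta$, if $c[\fs(X)]=\theta$ for all $X\in[G]^\lambda$;
\item $G\nrightarrow[\lambda]^{\fs_N}_\theta$, if $c[\fs_N(X)]=\theta$ for all $X\in[G]^\lambda$.
\end{enumerate}
\end{defn}

The second relation implies the first, and it also implies $|G|\nrightarrow[\lambda]^N_\theta$. The earlier results closest to ours are as follows, where $G$ is always commutative and cancellative:
\begin{itemize}
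\item Todor\v{c}evi\'c proved $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$ in \cite{t87} and $\omega_2\nrightarrow[\omega_1]^3_\omega$ in \cite{t94};
\item Komj\'ath \cite{komjath}, and independently Soukup and Weiss \cite{sw}, obtained $\mathbb R\nrightarrow[\omega_1]^{\fs_N}_2$ for all $N\ge2$;
\item Fern\'andez-Bret\'on and Rinot \cite{fr} obtained $G\nrightarrow[\omega_1]^{\fs}_\omega$ for every uncountable $G$. They showed that $\fs$ can be replaced by $\fs_2$ if $|G|=\aleph_1$, and by no $\fs_N$ if $|G|=\beth_\omega$;
\item Feldman and Rinot \cite{feldman} asked whether every Abelian group $G$ of size $\aleph_2$ satisfies $G\nrightarrow[\omega_1]^{\fs_N}_\omega$ for some $N$. They proved that $N=3$ works if the Continuum Hypothesis ($\ch$) fails;
\item Todor\v{c}evi\'c and Zhang \cite{tz} recently proved $\omega_3\nrightarrow[\omega_1]^4_\omega$.
\end{itemize}

\medskip

Our first result answers the question of Feldman and Rinot in $\zfc$, and does so for every $\aleph_n$.

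\begin{theorema} Let $n$ be a positive integer, and let $G$ be a commutative cancellative semigroup of cardinality $\aleph_n$. Then a single colouring witnesses $G\nrightarrow[\omega_1]^{\fs_N}_\omega$ for all $N\ge44(n+1)$.
\end{theorema}

Under $\gch$, this relation fails when $N\le n$, and it fails for all $N$ when $|G|\ge\aleph_\omega$. So the range of cardinals in Theorem~A is the largest possible in $\zfc$, and the number of summands is optimal up to a constant factor. The same bound serves for any number of colours:

\begin{theoremb} For $n$ and $G$ as above, every uncountable $\lambda\le\aleph_n$, every cardinal $\theta$ and every $N\ge44(n+1)$, the relations $G\nrightarrow[\lambda]^{\fs}_\theta$ and $G\nrightarrow[\lambda]^{\fs_N}_\theta$ are equivalent.
\end{theoremb}

There are two ingredients. The first is a reduction from groups to cardinals. Such reductions were known for sums of unrestricted length \cite[Corollary~2.8]{fr} and, in some cases, for pairs \cite[Corollary~4.5]{fr}. The lack of one in higher dimensions is pointed out in \cite[\S2]{feldman}. We supply one, at the price of raising the dimension.

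\begin{theoremcone} Let $\lambda$ be a regular uncountable cardinal that is not strongly inaccessible, let $\theta\ge2$, and let $G$ be a commutative cancellative semigroup with $|G|\ge\lambda$. Then $G\nrightarrow[\lambda]^{\fs_N}_\theta$ holds for some $N<\omega$ iff $|G|\nrightarrow[\lambda]^e_\theta$ holds for some $e<\omega$. For $\lambda=\omega_1$, one may pass from $e$ to any $N\ge41e$.
\end{theoremcone}

For finitely many colours, this leads to an exact threshold.

\begin{theoremctwo} Let $2\le\theta<\omega$. An uncountable commutative cancellative semigroup $G$ satisfies $G\nrightarrow[\omega_1]^{\fs_N}_\theta$ for some $N$ iff $|G|<\beth_\omega$.
\end{theoremctwo}

The second ingredient is a partition relation for cardinals.

\begin{theoremd} For every infinite cardinal $\mu$ and every positive integer $n$, $\mu^{+n}\nrightarrow[\mu^+]^{2n+3}_\omega$ holds. In particular, $\omega_n\nrightarrow[\omega_1]^{2n+3}_\omega$.
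\end{theoremd}

For $n\ge4$, we know of no earlier $\zfc$ proof of $\omega_n\nrightarrow[\omega_1]^e_\omega$ with a finite $e$. We do not reach the best conceivable exponent $n+1$, either for cardinals or for groups. Thus the results of \cite{t87,t94,tz} remain sharper than Theorem~D for $n\le3$, and that of \cite{feldman} remains sharper than Theorem~A when $n=2$ and $\ch$ fails.

\subsection*{Organization of this paper}
Section~\ref{transform} constructs a transformation from sums to tuples of ordinals and derives Theorem~C1. Section~\ref{detour} contains Theorem~D. The two are combined in Section~\ref{colourings} to give Theorems A and B, and that section also contains Theorem~C2. Section~\ref{reals} specializes to the real line.

\section{Transformations for bounded finite sums}\label{transform}

We begin with notation and two quoted facts. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. For a finite set of ordinals $z$ and $p<|z|$, we write $z(p)$ for the element of $z$ at \emph{position} $p$ in the increasing enumeration, counting from $0$. As usual, $\beth_0(\nu):=\nu$, $\beth_{k+1}(\nu):=2^{\beth_k(\nu)}$ and $\beth_\omega(\nu):=\sup_{k<\omega}\beth_k(\nu)$. We count $\omega$ as a strong limit cardinal.

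All the algebra we need is in the first fact. It comes from embedding $G$ in a direct sum of countable groups.

\begin{fact}[{\cite[Lemma~2.2 and Proposition~2.4]{fr}}]\label{support}
Every commutative cancellative semigroup $G$ of infinite cardinality $\kappa$ admits a countable-to-one map $\supp:G\rightarrow[\kappa]^{<\omega}$ with the following property. If $\supp(x_i)=r\cup y_i$ for all $i<N$, where $r,y_0,\ldots,y_{N-1}$ are pairwise disjoint, then
\[
\bigcup_{i<N}y_i\s\supp(x_0+\cdots+x_{N-1})\s r\cup\bigcup_{i<N}y_i.
\]
\end{fact}

\begin{fact}[Erd\H{o}s and Rado \cite{er}]\label{erdosrado}
If $\rho$ is an infinite cardinal and $d$ is a positive integer, then every colouring of $[\beth_{d-1}(\rho)^+]^d$ with $\rho$ colours has a homogeneous set of size $\rho^+$.
\end{fact}

The next three lemmas are standard, and we prove them in the form in which they will be used. The first describes how the members of a $\Delta$-system may be assumed to interleave.

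\begin{lemma}\label{bands}
Let $\lambda$ be a regular uncountable cardinal, and let $\mathcal Z$ be a family of $\lambda$ many finite sets of ordinals. Then there are a finite set $r$, positive integers $l,b_0,\ldots,b_{l-1}$, and sets $\langle y^g_\alpha\mid g<l,\ \alpha<\lambda\rangle$ such that, writing $y_\alpha:=\bigcup_{g<l}y^g_\alpha$:
\begin{enumerate}
\item $|y^g_\alpha|=b_g$ and $r\cup y_\alpha\in\mathcal Z$;
\item $y^g_\alpha<y^{g'}_\beta$ whenever $(g,\alpha)$ precedes $(g',\beta)$ lexicographically;
\item for every $g<l$, each element of $r$ is either below all of $\bigcup_{\alpha<\lambda}y^g_\alpha$ or above all of it.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Delta$-system lemma gives a root $r$ and pairwise disjoint sets $y_\alpha$ ($\alpha<\lambda$) of a common size $m\ge1$, disjoint from $r$, with $r\cup y_\alpha\in\mathcal Z$. An injective $\lambda$-sequence of ordinals has a strictly increasing subsequence of length $\lambda$. So we may assume that $\alpha\mapsto y_\alpha(i)$ is strictly increasing for each $i<m$.

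Let $\eta_0<\cdots<\eta_{l-1}$ list the suprema of these $m$ sequences. Each has cofinality $\lambda$. Let $y^g_\alpha$ consist of those $y_\alpha(i)$ for which the $i$-th sequence has supremum $\eta_g$. Then $y^g_\alpha\s\eta_g$, and $\min(y^g_\alpha)$ converges to $\eta_g$. Hence we can recursively select a subsequence of length $\lambda$ in which, for every $g$, the set $y^g_\alpha$ lies above $r\cap\eta_g$, above $\eta_{g'}$ for all $g'<g$, and above all previously selected $y^g_\beta$.
\end{proof}

The second is an instance of the stepping-up method of Erd\H{o}s, Hajnal and Rado \cite{ehr}.

\begin{lemma}\label{height}
Let $\nu$ be an infinite cardinal, $d$ a positive integer, and $\kappa\le\beth_{d-1}(\nu)$. Then there is a map $h:[\kappa]^d\rightarrow\nu$ with no infinite homogeneous set.
\end{lemma}
\begin{proof}
For $d=1$, take an injection. Suppose that $h$ works for $d$ and $\rho:=\beth_{d-1}(\nu)$. For $W\s{}^\rho2$, let $\Delta[W]$ be the set of first differences $\Delta(f,f')$ of distinct $f,f'\in W$. For $w\in[{}^\rho2]^{d+1}$, let $h'(w):=h(\Delta[w])$ if $|\Delta[w]|=d$, and let $h'(w):=0$ otherwise.

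Let $W_0\s{}^\rho2$ be infinite. Given an infinite $W_i$, put $\delta_i:=\min\Delta[W_i]$. The value at $\delta_i$ splits $W_i$ into two nonempty parts. Let $W_{i+1}$ be an infinite one, and pick $f_i$ in the other. Then $\delta_i<\delta_j$ and $\Delta(f_i,f_j)=\delta_i$ for all $i<j$. Therefore
\[
h'(\{f_{i_0},\ldots,f_{i_d}\})=h(\{\delta_{i_0},\ldots,\delta_{i_{d-1}}\})\qquad(i_0<\cdots<i_d).
\]
Since $\{\delta_i\mid i<\omega\}$ is not homogeneous for $h$, the set $W_0$ is not homogeneous for $h'$.
\end{proof}

The third is the reflection argument that underlies oscillation theory; compare \cite[Chapter~8]{walks}.

\begin{definition}
Fix a regular uncountable cardinal $\lambda$. A \emph{block} is a nonempty finite subset of $\lambda$. A set $E\s\lambda$ \emph{separates} a sequence of blocks $\vec u=\langle u_0,\ldots,u_k\rangle$ if there are $\epsilon_0,\ldots,\epsilon_k\in E$ with $\epsilon_i\le\min(u_i)$ for all $i\le k$, and $\max(u_i)<\epsilon_{i+1}$ for all $i<k$.
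\end{definition}

\begin{lemma}\label{club}
Let $\mathcal T$ be a family of fewer than $\lambda$ many sets, each consisting of sequences of $k+1$ blocks. Suppose that every club in $\lambda$ separates some member of $\bigcup\mathcal T$.

Then there are $T\in\mathcal T$ and a club $E\s\lambda$ such that, for all $\epsilon_0<\epsilon'_0\le\epsilon_1<\epsilon'_1\le\cdots\le\epsilon_k<\epsilon'_k$ from $E$, some $\vec u\in T$ satisfies $u_i\s(\epsilon_i,\epsilon'_i)$ for all $i\le k$.
\end{lemma}
\begin{proof}
For $T\in\mathcal T$, consider the following statement, in which $\epsilon_i$ ranges over $\lambda$ and $u_i$ over blocks:
\[
(*)_T\qquad\forall\epsilon_0\,\exists u_0>\epsilon_0\ \cdots\ \forall\epsilon_k\,\exists u_k>\epsilon_k\ (\vec u\in T).
\]

$\br$ If $(*)_T$ fails, there are functions $g_0,\ldots,g_k$ into $\lambda$ such that $\vec u\notin T$ whenever $u_i>g_i(u_0,\ldots,u_{i-1})$ for all $i\le k$. Let $E_T$ be the club of all $\epsilon$ such that $g_i(u_0,\ldots,u_{i-1})<\epsilon$ whenever $i\le k$ and $u_0,\ldots,u_{i-1}\s\epsilon$. Then $E_T$ separates no member of $T$. An intersection of fewer than $\lambda$ clubs is a club, so this cannot happen for every $T\in\mathcal T$.

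$\br$ If $(*)_T$ holds, fix functions $u_i=f_i(\epsilon_0,\ldots,\epsilon_i)$ witnessing it. Let $E$ be the club of all $\epsilon$ such that $f_i(\epsilon_0,\ldots,\epsilon_i)\s\epsilon$ whenever $i\le k$ and $\epsilon_0,\ldots,\epsilon_i<\epsilon$. Then $T$ and $E$ are as required.
\end{proof}

We turn to the principal result of this section, a fixed-length counterpart of \cite[Theorem~2.7]{fr}. The difficulty is that the support of a sum does not show where one summand ends and the next begins. As in \cite[\S3]{fr} and \cite{feldman}, we single out part of the support by maximizing an auxiliary function. The new point is to spend some of the summands on a periodic pattern, which is rigid enough to reveal the exact spacing of the remaining ones.

\begin{theorem}\label{main}
Let $\nu$ be an infinite strong limit cardinal, let $d,e$ be positive integers, and let $G$ be a commutative cancellative semigroup whose cardinality $\kappa$ satisfies $\nu<\kappa\le\beth_{d-1}(\nu)$.

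Then there is a transformation $\Phi:G\rightarrow[\kappa]^e$ with the following property. For every integer $N\ge e+40d$ and every $X\s G$ whose cardinality $\lambda$ is regular and greater than $\nu$, there is $A\s\kappa$ of order type $\lambda$ such that $[A]^e\s\Phi[\fs_N(X)]$.
\end{theorem}
\begin{proof}
Fix $\supp$ as in Fact~\ref{support} and $h:[\kappa]^d\rightarrow\nu$ as in Lemma~\ref{height}. For a finite $w\s\kappa$, let $H(w)$ be the largest value of $h$ on $[w]^d$, with $H(w):=0$ if $|w|<d$. Put $s:=16d$.

A \emph{reading} of a finite set $z\s\kappa$ is a pair of integers $(p,b)$ with $p\ge0$, $b\ge1$ and $p+(36d+e-1)b<|z|$. Its \emph{score} is the least value taken by $h$ on
\[
\bigcup_{i<b}\bigl[\{z(p+2jb+i)\mid j<s\}\bigr]^d.
\]
Given $x\in G$, put $z:=\supp(x)$. Let $(p,b)$ be the lexicographically least among the readings of $z$ of maximal score, and define
\[
\Phi(x):=\{z(p+(36d+i)b)\mid i<e\}.
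\]
If $z$ has no readings, define $\Phi(x)$ arbitrarily.

Now let $N$, $X$ and $\lambda$ be as in the statement. As $\supp$ is countable-to-one, Lemma~\ref{bands} applies to $\supp[X]$. Fix $r$, $l$, $b_g$, $y^g_\alpha$ and $y_\alpha$ as there, put $m:=\sum_{g<l}b_g$, and pick $x_\alpha\in X$ with $\supp(x_\alpha)=r\cup y_\alpha$. Since $\lambda$ is regular and greater than $\nu$, we may assume that $H(y_\alpha)$ does not depend on $\alpha$.

For $g<l$, say that $\Gamma\in[\lambda]^e$ is \emph{$g$-missed} if $\{\min(y^g_\gamma)\mid\gamma\in\Gamma\}\notin\Phi[\fs_N(X)]$. If there are $g<l$ and $\beta<\lambda$ such that no $g$-missed set lies above $\beta$, then $A:=\{\min(y^g_\gamma)\mid\beta<\gamma<\lambda\}$ is as required. So assume, for a contradiction, that for every $g<l$ there are $g$-missed sets above every $\beta<\lambda$.

Let $O:=\{(g,k)\in l\times\mathbb Z\mid |k|<d\}$. Call a sequence of blocks $\vec u=\langle u_0,\ldots,u_s\rangle$ \emph{admissible} if $|u_0|=2d$, $|u_s|=2d+1$, and the other blocks are singletons. For each admissible $\vec u$ and each $(g,k)\in O$, fix a set $v=v_{\vec u,g,k}\in[\lambda]^{N-36d}$, lying above all the blocks of $\vec u$, such that
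\begin{equation}\label{tail}
\{v(2d+2k+i)\mid i<e\}\text{ is $g$-missed}.
\end{equation}
This is possible because $0\le2d+2k$ and $2d+2k+e\le N-36d$. Consider the finite set
\[
W(\vec u):=r\cup\bigcup\Bigl\{y_\alpha\Bigm|\alpha\in u_0\cup\cdots\cup u_s\cup\bigcup_{(g,k)\in O}v_{\vec u,g,k}\Bigr\}.
\]

\begin{claim}\label{markers}
There are $K<\nu$, an admissible $\vec u$, and ordinals $\epsilon_1,\ldots,\epsilon_s<\lambda$ such that:
\begin{enumerate}
\item $u_0<\epsilon_1<u_1<\epsilon_2<\cdots<\epsilon_s<u_s$;
\item $H(W(\vec u))\le K$, and $H(y_\alpha)\le K$ for all $\alpha<\lambda$;
\item for every $i<m$, all values of $h$ on $[\{y_{\epsilon_j}(i)\mid 1\le j\le s\}]^d$ exceed $K$.
\end{enumerate}
\end{claim}
\begin{proof}
For $K<\nu$, let $T_K$ be the set of admissible $\vec u$ with $H(W(\vec u))\le K$. Every club separates some admissible sequence, so Lemma~\ref{club} yields a set $T_K$ and a club $E$. By increasing $K$, we may assume that $H(y_\alpha)\le K$ for all $\alpha$.

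Colour each $a\in[E]^d$ by the vector
\[
\bigl\langle\min\{h(\{y_\alpha(i)\mid\alpha\in a\}),K+1\}\bigm|i<m\bigr\rangle.
\]
Fewer than $\nu$ colours are used. Hence there is an infinite homogeneous set, by Ramsey's theorem if $\nu=\omega$, and by Fact~\ref{erdosrado} if $\nu$ is an uncountable strong limit. Every coordinate of its colour equals $K+1$, since otherwise $h$ would have an infinite homogeneous set. Choose $\epsilon_0<\cdots<\epsilon_{s+1}$ in the homogeneous set, and then choose $\vec u\in T_K$ with $u_j\s(\epsilon_j,\epsilon_{j+1})$ for all $j\le s$.
\end{proof}

Fix such objects. The set $u_0\cup\cdots\cup u_s\cup\{\epsilon_1,\ldots,\epsilon_s\}$ has $36d$ elements. Enumerate it as $\alpha_0<\cdots<\alpha_{36d-1}$, and note that $\epsilon_{j+1}=\alpha_{2d+2j}$ for all $j<s$. For the moment, let $\alpha_{36d}<\cdots<\alpha_{N-1}$ enumerate \emph{any} one of the sets $v_{\vec u,g,k}$, and put
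\[
x:=x_{\alpha_0}+\cdots+x_{\alpha_{N-1}},\qquad z:=\supp(x).
\]

By Fact~\ref{support}, $z$ consists of $\bigcup_{t<N}y_{\alpha_t}$ and a subset of $r$. By Lemma~\ref{bands}, for each $g<l$, the set $\bigcup_{t<N}y^g_{\alpha_t}$ occupies an interval of positions in $z$. Call this interval \emph{band $g$}, and let $p_g$ be its first position. Band $g$ is divided into $N$ consecutive \emph{cells} of length $b_g$, and cell number $t$ holds $y^g_{\alpha_t}$. In each band, call the cells numbered $2d+2j$ with $j<s$ \emph{marked}. Call a position \emph{plain} if it lies in no marked cell. Observe that:
\begin{itemize}
\item[(a)] every marked cell $C$ is immediately preceded by $|C|$ plain positions, and immediately followed by $|C|$ plain positions;
\item[(b)] if $d$ positions are all plain, or all lie in one marked cell, then $h$ takes a value $\le K$ on the set of elements at these positions.
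\end{itemize}
Here (b) is Claim~\ref{markers}(2), as the elements at plain positions belong to $W(\vec u)$.

For $(g,k)\in O$, let $R_{g,k}:=(p_g+(2d+2k)b_g,\,b_g)$. This is a reading of $z$, because $38d+2k+e-1<N$.

\begin{claim}\label{rigid}
Every reading of $z$ with score greater than $K$ is $R_{g,k}$ for some $(g,k)\in O$.
\end{claim}
\begin{proof}
Let $(p,b)$ be such a reading. For $j<s$, call the interval of positions $P_j:=[p+2jb,\,p+(2j+1)b)$ a \emph{piece}. By (b):
\begin{itemize}
\item[(c)] for each $i<b$, the $i$-th position is plain in at most $d-1$ pieces;
\item[(d)] a marked cell contains at most $d-1$ pieces.
\end{itemize}
Say that a piece is \emph{good} if it is contained in a marked cell, and \emph{bad} otherwise.

We first count the bad pieces. By (c), at most $2(d-1)$ pieces begin or end at a plain position. Any other bad piece meets at least two marked cells, and contains the gaps between the consecutive marked cells that it meets. By (a), each of these gaps is at least as long as either of the two cells adjoining it. So the piece has at most twice as many marked positions as plain ones, and hence at least $b/3$ plain positions. By (c), all the pieces together contain at most $(d-1)b$ plain positions. Thus there are at most $3(d-1)$ pieces of this kind, and at most $5(d-1)$ bad pieces altogether.

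Next, we show that some piece is equal to a marked cell. Suppose not. Let $C$ be a marked cell containing exactly $q\ge1$ pieces, the last of which is $P_j$. Then $|C|\ge(2q-1)b$ and $|C|>b$. Suppose that there is a good piece after $P_j$, and let $P_{j+f+1}$ be the first one, so that $f$ bad pieces come in between. There are $(2f+1)b$ positions between $P_j$ and $P_{j+f+1}$, and they include the $|C|$ plain positions that follow $C$. Hence $(2f+1)b\ge|C|$. This gives $f\ge q-1$ and $f\ge1$, so $q\le2f$.

Sum this inequality over all marked cells that contain a piece, except for the last such cell, to which we apply (d). It follows that there are at most $2\cdot5(d-1)+(d-1)$ good pieces. But then $s\le16(d-1)$, whereas $s=16d$.

So some piece is a marked cell of some band $g$. Then $b=b_g$, and $p=p_g+(2d+2k)b_g$ for an integer $k$ with $|k|<s$. It remains to see that $|k|<d$.

$\br$ If $k\ge d$, then the pieces $P_j$ with $s-k\le j<s-k+d$ are the cells numbered $34d,34d+2,\ldots,36d-2$ of band $g$.

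$\br$ If $k\le-d$, then the pieces $P_j$ with $-k-d\le j<-k$ are the cells numbered $0,2,\ldots,2d-2$ of band $g$.

In both cases $d$ pieces are entirely plain, contrary to (c).
\end{proof}

For $(g,k)\in O$, the score of $R_{g,k}$ is computed from the cells of band $g$ numbered $2d+2k+2j$ with $j<s$. All of these numbers lie between $0$ and $36d-1$. So this score, call it $\sigma(g,k)$, depends only on $\alpha_0,\ldots,\alpha_{36d-1}$, and not on which set $v_{\vec u,g',k'}$ was used to continue the sequence. Let $(g^*,k^*)$ be the lexicographically least member of $O$ at which $\sigma$ is maximal. By Claim~\ref{markers}(3), $\sigma(g^*,k^*)\ge\sigma(0,0)>K$. The readings $R_{g,k}$ are ordered lexicographically in the same way as the pairs $(g,k)$. So Claim~\ref{rigid} shows that $R_{g^*,k^*}$ is the reading used to define $\Phi(x)$, however the sequence was continued.

Finally, continue the sequence with $v:=v_{\vec u,g^*,k^*}$. Then $\Phi(x)$ consists of the first elements of the cells numbered $38d+2k^*+i$, for $i<e$, in band $g^*$. That is,
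\[
\Phi(x)=\bigl\{\min\bigl(y^{g^*}_{v(2d+2k^*+i)}\bigr)\bigm| i<e\bigr\}.
\]
As $x\in\fs_N(X)$, this contradicts \eqref{tail}.
\end{proof}

Theorem~C1 is contained in the following.

\begin{corollary}\label{transfer}
Let $\lambda$ be a regular uncountable cardinal that is not strongly inaccessible, let $\theta\ge2$, and let $G$ be a commutative cancellative semigroup of cardinality $\kappa\ge\lambda$. The following are equivalent:
\begin{enumerate}
\item $\kappa\nrightarrow[\lambda]^e_\theta$ holds for some positive integer $e$;
\item a single colouring witnesses $G\nrightarrow[\lambda]^{\fs_N}_\theta$ for all sufficiently large $N$;
\item $G\nrightarrow[\lambda]^{\fs_N}_\theta$ holds for some positive integer $N$.
\end{enumerate}
If $\lambda=\omega_1$ and $e$ is as in (1), then (2) holds for all $N\ge41e$.
\end{corollary}
\begin{proof}
$(1)\implies(2)$ Let $c$ witness $\kappa\nrightarrow[\lambda]^e_\theta$. Merging colours gives $\kappa\nrightarrow[\lambda]^e_2$, so $\kappa\le\beth_{e-1}(\lambda)$ by Fact~\ref{erdosrado}. Let $\nu\le\lambda$ be the least infinite cardinal with $\kappa<\beth_\omega(\nu)$. Then $\nu$ is a strong limit, since $\omega\le\rho<\nu\le2^\rho$ would give $\beth_\omega(\rho)\ge\beth_\omega(\nu)$. As $\lambda$ is not a strong limit, $\nu<\lambda$. Choose $d$ with $\kappa\le\beth_{d-1}(\nu)$, and let $\Phi$ be given by Theorem~\ref{main}. Then $c\circ\Phi$ works for all $N\ge e+40d$.

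If $\lambda=\omega_1$, then Fact~\ref{erdosrado} gives $\kappa\le\beth_{e-1}$, so we may take $\nu:=\omega$ and $d:=e$.

$(2)\implies(3)$ Immediate.

$(3)\implies(1)$ As in \cite[Proposition~4.10]{fr}, identify $\kappa$ with $G$ and give each set of size $N$ the colour of its sum.
\end{proof}

\section{A detour through the partition calculus}\label{detour}

Our aim here is to show that tuples of a fixed length from an uncountable subset of $\omega_n$ can code all of its finite subsets. The starting point is the induction behind Kuratowski's characterization of the alephs \cite{k51}; see also Sierpi\'nski \cite{s51}.

\begin{lemma}\label{capture}
For every infinite cardinal $\mu$ and every $n<\omega$, there is a map $F:[\mu^{+n}]^{n+1}\rightarrow[\mu^{+n}]^{<\mu}$ such that:
\begin{enumerate}
\item $F(a)\s\max(a)+1$ for all $a$;
\item for every finite $w\s\mu^{+n}$ with $|w|\ge n+1$, there is $a\in[w]^{n+1}$ with $w\s F(a)$.
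\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$, let $F(\{\alpha\}):=\alpha+1$. Suppose that $F$ works for $n$, and fix an injection $\psi_\gamma:\gamma\rightarrow\mu^{+n}$ for each $\gamma<\mu^{+(n+1)}$. For $a\in[\mu^{+(n+1)}]^{n+2}$ with maximum $\gamma$, let
\[
F'(a):=\{\gamma\}\cup\psi_\gamma^{-1}\bigl[F(\psi_\gamma[a\cap\gamma])\bigr].
\]
Clause (1) is clear. Given $w$ of size at least $n+2$, put $\gamma:=\max(w)$, and find $a'\in[w\cap\gamma]^{n+1}$ with $\psi_\gamma[w\cap\gamma]\s F(\psi_\gamma[a'])$. Then $w\s F'(a'\cup\{\gamma\})$.
\end{proof}

Thus $n+1$ points can stand for a set that is spread over as many intervals as we like. To prove Theorem~D, we let two such sets oscillate against each other. Counting oscillations is Todor\v{c}evi\'c's method \cite{t87,walks}, and the use of a further, lowest, point to discard initial segments is taken from \cite{t94}.

\begin{definition}
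For sets of ordinals $A,B$ and a positive integer $q$, write $\osc(A,B)=q$ if $A=A_1\cup\cdots\cup A_q$ and $B=B_1\cup\cdots\cup B_q$ for nonempty sets satisfying $A_1<B_1<\cdots<A_q<B_q$. There is at most one such $q$. If there is none, let $\osc(A,B):=0$.
\end{definition}

\begin{theorem}\label{oscillation}
For every infinite cardinal $\mu$ and every positive integer $n$, $\mu^{+n}\nrightarrow[\mu^+]^{2n+3}_\omega$ holds.
\end{theorem}
\begin{proof}
Put $\lambda:=\mu^+$, and let $F$ be given by Lemma~\ref{capture}. Each member of $[\mu^{+n}]^{2n+3}$ can be written uniquely as $\{\xi\}\cup a\cup b$, where $|a|=|b|=n+1$ and
\begin{equation}\label{shape}
\xi<a(0)<b(0)<a(1)<b(1)<\cdots<a(n)<b(n).
\end{equation}
Give it the colour
\[
\max\{0,\ \osc(F(a)\setminus\xi,\,F(b)\setminus\xi)-n-1\}.
\]

Let $X\in[\mu^{+n}]^\lambda$ and $\tau<\omega$ be given, and put $q:=\tau+n+1$. We may assume that $X$ has order type $\lambda$, with increasing enumeration $\langle\xi_\alpha\mid\alpha<\lambda\rangle$. For $\zeta<\sup(X)$, let $\pi(\zeta):=\min\{\alpha<\lambda\mid\zeta\le\xi_\alpha\}$. The map $\pi$ is weakly increasing, and $\pi(\xi_\alpha)=\alpha$.

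For a block $u\s\lambda$, write $\bar u$ for the interval $[\min(u),\max(u)]$. For $P\s\{1,\ldots,q\}$ of size $n+1$, let $T_P$ be the set of all sequences of blocks $\langle u_0,\ldots,u_q\rangle$ for which some $a\in[X]^{n+1}$ satisfies:
\begin{itemize}
\item[(i)] $\pi[F(a)]\s[0,\max(u_0)]\cup\bar u_1\cup\cdots\cup\bar u_q$;
\item[(ii)] $\pi[F(a)]$ meets $\bar u_i$ whenever $1\le i\le q$;
\item[(iii)] $\pi[a]$ has exactly one element in $\bar u_i$ for each $i\in P$.
\end{itemize}

\begin{claim}
Every club $E\s\lambda$ separates a member of some $T_P$.
\end{claim}
\begin{proof}
Choose $\alpha_0<\cdots<\alpha_q$ in $E$ so that each interval $(\alpha_{i-1},\alpha_i)$ contains $\mu$ many points of $E$. Let $w:=\{\xi_{\alpha_1},\ldots,\xi_{\alpha_q}\}$. As $q\ge n+1$, there is $a\in[w]^{n+1}$ with $w\s F(a)$. Put $P:=\{i\mid\xi_{\alpha_i}\in a\}$.

The set $\pi[F(a)]$ is contained in $[0,\alpha_q]$ and has size less than $\mu$. So, for $1\le i\le q$, there are $\beta_i<\epsilon_i$ in $E\cap(\alpha_{i-1},\alpha_i)$ such that $(\beta_i,\epsilon_i)\cap\pi[F(a)]=\emptyset$. Put $\epsilon_0:=\alpha_0$, $\beta_{q+1}:=\alpha_q$, and $u_i:=\{\epsilon_i,\beta_{i+1}\}$ for all $i\le q$. Then $E$ separates $\vec u$, Clause (i) holds, and $\alpha_i\in\bar u_i$ for all $i\le q$. The last fact gives (ii) and (iii).
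\end{proof}

Let $T_P$ and $E$ be given by Lemma~\ref{club}, and pick $\epsilon_0<\cdots<\epsilon_{2q+2}$ in $E$. Choose $\vec u,\vec v\in T_P$ such that, for all $i\le q$,
\[
u_i\s(\epsilon_{2i},\epsilon_{2i+1})\quad\text{and}\quad v_i\s(\epsilon_{2i+1},\epsilon_{2i+2}).
\]
Let $a$ and $b$ witness that $\vec u\in T_P$ and $\vec v\in T_P$, respectively, and put $\xi:=\xi_{\epsilon_2}$. We have
\[
\bar u_0<\bar v_0<\epsilon_2<\bar u_1<\bar v_1<\cdots<\bar u_q<\bar v_q.
\]
By (iii), the subset $\{\xi\}\cup a\cup b$ of $X$ satisfies \eqref{shape}. By (i) and (ii), $F(a)\setminus\xi$ is the union of the nonempty sets $A_i:=F(a)\cap\pi^{-1}[\bar u_i]$ for $1\le i\le q$. Likewise, $F(b)\setminus\xi$ is the union of the nonempty sets $B_i:=F(b)\cap\pi^{-1}[\bar v_i]$. As $\pi$ is weakly increasing, $A_1<B_1<\cdots<A_q<B_q$. So the oscillation is $q$, and the colour is $\tau$.
\end{proof}

When $\mu=\omega$, the sets $F(a)$ are finite, and an integer suffices to point at any subset of one of them.

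\begin{corollary}\label{code}
For every positive integer $n$, there is a map $D:[\omega_n]^{3n+4}\rightarrow[\omega_n]^{<\omega}$ such that $[A]^{<\omega}\s D[[A]^{3n+4}]$ for every $A\s\omega_n$ whose order type is an uncountable cardinal.
\end{corollary}
\begin{proof}
Let $F$ and $c$ be given by Lemma~\ref{capture} and Theorem~\ref{oscillation} for $\mu=\omega$. Enumerate $[\omega]^{<\omega}$ as $\langle\Omega_\tau\mid\tau<\omega\rangle$. For $a<a'$ with $|a|=n+1$ and $|a'|=2n+3$, let $D(a\cup a')$ be the set of those elements of $F(a)$ whose positions in $F(a)$ belong to $\Omega_{c(a')}$.

Let $w\in[A]^{<\omega}$. Applying Lemma~\ref{capture} to a sufficiently large finite subset of $A$ that contains $w$, we get $a\in[A]^{n+1}$ with $w\s F(a)$. Let $\Omega_\tau$ be the set of positions of the elements of $w$ in $F(a)$. Uncountably many elements of $A$ lie above $a$, so there is $a'\in[A]^{2n+3}$ with $a<a'$ and $c(a')=\tau$. Then $D(a\cup a')=w$.
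\end{proof}

\section{Colourings for bounded finite sums}\label{colourings}

\subsection{Infinitely many colours}
Below $\aleph_\omega$, we now recover the full conclusion of \cite[Theorem~2.7]{fr} with $\fs_N$ in place of $\fs$.

\begin{theorem}\label{full}
Let $n$ be a positive integer, and let $G$ be a commutative cancellative semigroup of cardinality $\aleph_n$. Then there is a transformation $\Psi:G\rightarrow[\omega_n]^{<\omega}$ such that, for every $N\ge44(n+1)$ and every uncountable $X\s G$, there is $A\s\omega_n$ with $|A|=|X|$ and $[A]^{<\omega}\s\Psi[\fs_N(X)]$.
\end{theorem}
\begin{proof}
As $\aleph_n\le\beth_n$, Theorem~\ref{main} applies with $\nu:=\omega$, $d:=n+1$ and $e:=3n+4$. Here $e+40d\le44(n+1)$, and every uncountable cardinal $\le\aleph_n$ is regular. Let $\Psi:=D\circ\Phi$, where $D$ is given by Corollary~\ref{code}.
\end{proof}

Theorems A and B follow.

\begin{corollary}\label{theoremA}
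For $n$ and $G$ as above, a single colouring witnesses $G\nrightarrow[\omega_1]^{\fs_N}_\omega$ for all $N\ge44(n+1)$.
\end{corollary}
\begin{proof}
Colour $x$ by $|\Psi(x)|$.
\end{proof}

\begin{corollary}\label{theoremB}
For $n$ and $G$ as above, every uncountable $\lambda\le\aleph_n$, every cardinal $\theta$ and every $N\ge44(n+1)$, the following are equivalent:
\begin{enumerate}
\item $G\nrightarrow[\lambda]^{\fs}_\theta$;
\item $\omega_n\nrightarrow[\lambda]^{<\omega}_\theta$;
\item $\omega_n\nrightarrow[\lambda]^{3n+4}_\theta$;
\item $G\nrightarrow[\lambda]^{\fs_N}_\theta$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(1)\implies(2)$, identify $\omega_n$ with $G$ and give each nonempty finite set the colour of its sum. If $c$ witnesses (2), then $c\circ D$ witnesses (3), since every set of ordinals of size $\lambda$ has a subset of order type $\lambda$. If $c$ witnesses (3), then $c\circ\Phi$ witnesses (4), with $\Phi$ as in the proof of Theorem~\ref{full}. Finally, $(4)\implies(1)$ holds because $\fs_N(X)\s\fs(X)$.
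\end{proof}

For $n\ge2$, Todor\v{c}evi\'c and Zhang \cite{tz} show that $\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ is equivalent to the failure of the instance $(\omega_n,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ of Chang's conjecture, provided that there is a weak Kurepa tree with at least $\aleph_n$ branches. With a larger exponent, no tree is needed.

\begin{corollary}
For $n\ge2$, for $G$ as above and for $N\ge44(n+1)$, each of the relations $\omega_n\nrightarrow[\omega_1]^{3n+4}_{\omega_1}$ and $G\nrightarrow[\omega_1]^{\fs_N}_{\omega_1}$ holds iff $(\omega_n,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ fails.
\end{corollary}
\begin{proof}
By \cite[Corollaries 2.8 and~2.9]{fr}, this instance of Chang's conjecture fails iff $\omega_n\nrightarrow[\omega_1]^{<\omega}_{\omega_1}$. Now use Corollary~\ref{theoremB}.
\end{proof}

For groups of size $\mu^{++}$, the next relation was obtained in \cite[Theorem~A$'$]{feldman}, with $N=3$, under the assumption $\mu^{<\mu}<\mu^+<2^\mu$.

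\begin{corollary}
Let $\mu$ be an infinite cardinal, and let $G$ be a commutative cancellative semigroup with $\mu<|G|<\mu^{+\omega}$. Then $G\nrightarrow[\mu^+]^{\fs_N}_\omega$ holds for all sufficiently large $N$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{oscillation} with Corollary~\ref{transfer}.
\end{proof}

\subsection{Limitations, and finitely many colours}
The obstruction to going further is the one noticed in \cite[\S4]{fr}.

\begin{prop}\label{nogo}
If an uncountable commutative semigroup $G$ satisfies $G\nrightarrow[\omega_1]^{\fs_N}_\theta$ for some $\theta\ge2$, then $|G|\le\beth_{N-1}$.
\end{prop}
\begin{proof}
Merging colours and colouring each set of size $N$ by its sum, we get $|G|\nrightarrow[\omega_1]^N_2$. Now apply Fact~\ref{erdosrado} with $\rho=\omega$.
\end{proof}

In particular, under $\gch$, Corollary~\ref{theoremA} needs more than $n$ summands. Moreover:

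\begin{corollary}
Suppose that $\aleph_\omega$ is a strong limit. Then an uncountable commutative cancellative semigroup $G$ satisfies $G\nrightarrow[\omega_1]^{\fs_N}_\omega$ for some $N$ iff $|G|<\aleph_\omega$.
\end{corollary}
\begin{proof}
We have $\beth_\omega=\aleph_\omega$, so this follows from Corollary~\ref{theoremA} and Proposition~\ref{nogo}.
\end{proof}

With finitely many colours, no hypothesis on cardinal arithmetic is required. This is Theorem~C2.

\begin{corollary}\label{finite}
Let $2\le\theta<\omega$, and let $G$ be an uncountable commutative cancellative semigroup. If $|G|<\beth_\omega$, then $G\nrightarrow[\omega_1]^{\fs_N}_\theta$ holds for all sufficiently large $N$. Otherwise, it fails for all $N$.
\end{corollary}
\begin{proof}
The second assertion follows from Proposition~\ref{nogo}. For the first, choose $d$ with $\kappa:=|G|\le\beth_{d-1}$, and let $h:[\kappa]^d\rightarrow\omega$ be given by Lemma~\ref{height}. For $a<b$ in $[\kappa]^d$, let $f(a\cup b):=0$ if $h(a)=h(b)$, and let $f(a\cup b):=1$ otherwise.

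Let $A\s\kappa$ have order type $\omega_1$. Among uncountably many successive $d$-element subsets of $A$, two have the same value under $h$. So $f$ takes the value $0$ on $[A]^{2d}$. There are also $a,a'\in[A]^d$ with $h(a)\ne h(a')$. If $b\in[A]^d$ lies above both, then one of $a\cup b$ and $a'\cup b$ gets the value $1$.

Now choose $j$ with $2^j\ge\theta$. Split each set of size $2dj$ into $j$ successive sets of size $2d$, and colour it by the sequence of their values under $f$. As every nonempty final segment of $A$ has order type $\omega_1$, all $2^j$ sequences occur on $[A]^{2dj}$. Thus $\kappa\nrightarrow[\omega_1]^{2dj}_\theta$, and Corollary~\ref{transfer} applies.
\end{proof}

\section{Consequences for the real line}\label{reals}

Compare the following with the two colours of \cite{komjath,sw}.

\begin{corollary}\label{realline}
\begin{enumerate}
\item For every integer $\theta\ge2$, $\mathbb R\nrightarrow[\omega_1]^{\fs_N}_\theta$ holds for all sufficiently large $N$.
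\item If $2^{\aleph_0}=\aleph_n$ for some $n<\omega$, then $\mathbb R\nrightarrow[\omega_1]^{\fs_N}_\omega$ holds for all $N\ge2n+83$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clause (1) is a case of Corollary~\ref{finite}. For (2), compose the colouring of Theorem~\ref{oscillation}, for $\mu=\omega$, with the transformation of Theorem~\ref{main}, for $\nu=\omega$, $d=2$ and $e=2n+3$.
\end{proof}

\begin{remark}
By a theorem of Shelah \cite{shelah}, it is consistent, relative to large cardinals, that $2^{\aleph_0}\nrightarrow[\omega_1]^2_3$ fails, and then so does $\mathbb R\nrightarrow[\omega_1]^{\fs_2}_3$. The introduction of \cite{fr} reports this failure for every number of summands $N\ge2$. Corollary~\ref{realline}(1) shows that it can occur for only finitely many $N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ehr} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

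\bibitem{er} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{feldman} I. Feldman and A. Rinot, \emph{Sums of triples in Abelian groups}, Mathematika \textbf{69} (2023); arXiv:2301.01671.

\bibitem{fb} D. Fern\'andez-Bret\'on, \emph{Hindman's theorem is only a countable phenomenon}, Order \textbf{35} (2018), 83--91.

\bibitem{fr} D. Fern\'andez-Bret\'on and A. Rinot, \emph{Strong failures of higher analogs of Hindman's theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8939--8966; arXiv:1608.01512.

\bibitem{hindman} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{hs} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second edition, de Gruyter, 2012.

\bibitem{komjath} P. Komj\'ath, \emph{A certain 2-coloring of the reals}, Real Anal. Exchange \textbf{41} (2016), 227--231.

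\bibitem{k51} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{shelah} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. \textbf{62} (1988), 355--380.

\bibitem{s51} W. Sierpi\'nski, \emph{Sur quelques propositions concernant la puissance du continu}, Fund. Math. \textbf{38} (1951), 1--13.

\bibitem{sw} D. Soukup and W. Weiss, \emph{Sums and anti-Ramsey colourings of $\mathbb R$}, unpublished note.

\bibitem{t87} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{t94} S. Todor\v{c}evi\'c, \emph{Some partitions of three-dimensional combinatorial cubes}, J. Combin. Theory Ser. A \textbf{68} (1994), 410--437.

\bibitem{walks} S. Todor\v{c}evi\'c, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem{tz} S. Todor\v{c}evi\'c and J. Zhang, \emph{Stepping up to higher dimensions}, arXiv:2611.35292, 2026.

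\end{thebibliography}

\end{document}
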